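\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\qtq}[1]{\quad\mbox{#1}\quad}

\begin{document}

\title{A Hartogs theorem for subanalytic sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the subanalytic sets on which the real analyticity of an arbitrary function can be tested on curves. They include all real analytic sets and, in pure dimension, they are exactly the Nash subanalytic sets. This also solves the local form of Glaeser's composite function problem for real analytic functions and proper maps.
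\end{abstract}

\maketitle

By a theorem of Boman, a function on $\R^n$ is $C^\infty$ as soon as its composite with every $C^\infty$ arc is \cite{Bom67}. The real analytic analog is false; the function may even be discontinuous \cite{BMP91}.

One way out is to use 2-planes in place of arcs \cite{BS19}. Another, found by Kucharz and Kurdyka \cite{KK22}, is to stay with curves but take their singularities into account. For instance, along the cusp $(t^2,t^3)$ an analytic function has no term linear in $t$. Conditions of this kind make sense on any subset of $\R^n$.

\begin{defn}\label{ca.defn}
Let $\OO_a$ be the ring of real analytic germs at $a$, with maximal ideal $\fm_a$ and completion $\hat\OO_a$. For $X\subset\R^n$, a function $f:X\to\R$ is {\it analytic at} $a\in X$ if it agrees near $a$ with the restriction of some $F\in\OO_a$.

An {\it arc} at $a$ is a real analytic germ $\gamma:(\R,0)\to(\R^n,a)$ with values in $X$. We call $f$ {\it curve-analytic} if, for every $a\in X$ and any arcs $\gamma_1,\dots,\gamma_s$ at $a$, there is an $F\in\OO_a$ such that, as germs at $0$,
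$$
f\circ\gamma_i=F\circ\gamma_i \qtq{for} i=1,\dots,s.
\eqno{(\ref{ca.defn}.1)}
$$
\end{defn}

On a manifold, a curve-analytic function is analytic provided that its graph is subanalytic \cite{KK22}. For such a graph, once the function is known to be analytic along arcs, it is enough to check monomial curves \cite{Kol23}. Rainer extended the theorem of \cite{KK22} to a class of closed domains with cusps, again under a subanalyticity assumption on the function \cite[Thm.1.7]{Rai23}.

These results leave open what happens on singular sets of positive codimension, already for real analytic surfaces in $\R^3$. We settle the question for all subanalytic sets, assuming nothing about the function. The answer depends on how $X$ sits in its Zariski closure.

\begin{defn}\label{full.defn}
Let $X\subset\R^n$ be subanalytic and $I(X)\subset\OO_a$ the ideal of germs that vanish on $X$. Write $V(J)$ for the real zero set of an ideal $J\subset\OO_a$; its dimension is at most $\dim\OO_a/J$. We say that $X$ is {\it full} at $a$ if
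$$
\dim_a\bigl(X\cap V(\fp)\bigr)=\dim\OO_a/\fp
\qtq{for every minimal prime $\fp$ of $I(X)$.}
$$
\end{defn}

\begin{thm}\label{main.thm}
Let $X\subset\R^n$ be a subanalytic set and $a\in X$. The following are equivalent.
\begin{enumerate}
\item Every curve-analytic function on a neighborhood of $a$ in $X$ is analytic at $a$.
\item $X$ is full at $a$.
\end{enumerate}
\end{thm}

A subanalytic set of pure dimension $k$ is called {\it Nash} at $a$ if its germ at $a$ lies in a real analytic germ of dimension $k$; see \cite{BM82}. As we check in Paragraph~\ref{cor.pf}, the theorem has the following special cases.

\begin{cor}\label{main.cor}
\begin{enumerate}
\item A function on a real analytic or semianalytic set is analytic iff it is curve-analytic.
\item A subanalytic set of pure dimension satisfies {\rm(\ref{main.thm}.1)} iff it is Nash at $a$.
\end{enumerate}
\end{cor}

Theorem~\ref{main.thm} can be restated in terms of maps. Let $M$ be a real analytic manifold and $\phi:M\to\R^n$ a real analytic map. A $C^\infty$ function $g$ on $M$ is {\it formally composite} over $a\in\phi(M)$ if there is a $G\in\hat\OO_a$ such that $G\circ\phi$ is the Taylor series of $g$ at every point of $\phi^{-1}(a)$. Glaeser's problem \cite{Gla63} asks when formally composite functions are composite.

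For $C^\infty$ functions and proper $\phi$, Bierstone and Milman proved that this holds if $\phi(M)$ is Nash \cite{BM82}, and later that it is equivalent to a weaker property of $\phi(M)$, called semicoherence \cite{BM98}. For analytic functions, the case of a map germ at one point of $M$ is classical; see Theorem~\ref{gab.thm} and Remark~\ref{conv.rem}. For proper maps we get the following.

\begin{thm}\label{comp.thm}
Let $\phi:M\to\R^n$ be a proper, real analytic map and $a\in X:=\phi(M)$. Then $X$ is full at $a$ iff the following holds for every open $U\ni a$. If $g$ is analytic on $\phi^{-1}(U)$ and formally composite over every point of $X\cap U$, then $g=F\circ\phi$ near $\phi^{-1}(a)$ for some $F\in\OO_a$.
\end{thm}

\medskip

Proof of Theorems~\ref{main.thm} and \ref{comp.thm}. The argument has 4 parts.

(Step \ref{main.thm}.3) Let $U\subset\R^n$ be open and $\phi:M\to U$ proper and real analytic. A function $f$ on $\phi(M)$ is curve-analytic iff $f\circ\phi$ is analytic and formally composite over every point. This is Proposition~\ref{transl.prop}.

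A function that is formally composite over every point is constant on the fibers. Also, by properness, $f=F$ near $a$ iff $f\circ\phi=F\circ\phi$ near $\phi^{-1}(a)$. So Theorem~\ref{main.thm} implies Theorem~\ref{comp.thm}.

(Step \ref{main.thm}.4) It is enough to prove Theorem~\ref{main.thm} for compact $X$; see Paragraph~\ref{compact.pf}.

By Hironaka's uniformization theorem \cite[Thm.0.1]{BM88}, we can then write $X=\phi(M)$, where $M$ is a compact, possibly disconnected, real analytic manifold and $\phi$ is real analytic.

(Step \ref{main.thm}.5) Assume that $X$ is full at $a$. If $g$ is analytic near $\phi^{-1}(a)$ and formally composite over $a$, then $g=F\circ\phi$ near $\phi^{-1}(a)$ for some $F\in\OO_a$. We derive this from a theorem of Gabrielov in Paragraph~\ref{full.pf}.

(Step \ref{main.thm}.6) Assume that $X$ is not full at $a$. Then, for some open $U\ni a$, there is an analytic function on $\phi^{-1}(U)$ that is formally composite over every point of $X\cap U$, but is not of the form $F\circ\phi$ near $\phi^{-1}(a)$. The construction takes up Paragraphs~\ref{aux.say}--\ref{baire.say}.

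In view of Step~\ref{main.thm}.3, the last two steps give the two implications of Theorem~\ref{main.thm}. \qed

\medskip

We start with curves that see all terms of a Taylor series up to a given order. The next lemma is an explicit form of \cite[Remark 4]{Kol23}.

\begin{lem}\label{weights.lem}
For any $k,N\geq 1$ there are positive integers $w_1,\dots,w_k$ such that
$$
\textstyle
\alpha,\beta\in\N^k,\quad |\alpha|<N,\quad \sum\alpha_iw_i=\sum\beta_iw_i
\quad\Longrightarrow\quad \alpha=\beta.
\eqno{(\ref{weights.lem}.1)}
$$
Thus a power series that vanishes on the curve $(t^{w_1},\dots,t^{w_k})$ has order $\geq N$.
\end{lem}

Proof. Set $L:=N^{k+1}$ and $w_i:=L+N^i$. If $|\alpha|<N$ then
$$
\textstyle |\alpha|L\leq\sum\alpha_iw_i<(|\alpha|+1)L.
$$
Since $\sum\beta_iw_i\geq|\beta|L$, we get $|\beta|\leq|\alpha|<N$, and then $|\beta|=|\alpha|$ by symmetry. Hence $\sum\alpha_iN^i=\sum\beta_iN^i$, and we compare digits in base $N$. \qed

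\medskip

Next we deal with manifolds, where single arcs are enough.

\begin{prop}\label{smooth.prop}
Let $g$ be a function on a real analytic manifold that satisfies {\rm(\ref{ca.defn}.1)} for $s=1$. Then $g$ is analytic.
\end{prop}

Proof. In dimension $\leq 1$ there is nothing to do. By \cite{BS19}, a function on an open subset of $\R^k$, $k\geq 2$, is analytic if its restriction to every affine 2-plane is. So it is enough to prove analyticity at the origin for a function $g(x,z)$ of 2 variables.

The function $G(x,y):=g(x,xy)$ is defined on some $(-\epsilon,\epsilon)\times(-1,1)$, and is analytic in each variable separately. By \cite{SR90}, such a function is analytic outside a closed set whose projections to both axes are polar. An interval is not polar, so $G$ is analytic at some point $(0,c)$. After replacing $z$ by $z-cx$ we have $c=0$. Write $G=\sum c_{ij}x^iy^j$.

We show that $c_{ij}=0$ for $j>i$, using the argument of \cite{KK22} and \cite[Paragraph 3]{Kol23}. Assume that $c_{ij}\neq 0$, and let $p,q$ be weights as in Lemma~\ref{weights.lem} for $k=2$ and $N>i+j$. Then $t^{ip+jq}$ has coefficient $c_{ij}$ in $G(t^p,t^q)=g(t^p,t^{p+q})$. By (\ref{ca.defn}.1), this is a power series in $t^p$ and $t^{p+q}$. So $ip+jq=(u+v)p+vq$ for some $u,v\in\N$, and (\ref{weights.lem}.1) gives $i=u+v\geq v=j$.

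Choose a small $r>0$ with $\sum|c_{ij}|r^{i+j}<\infty$. The power series
$$
\textstyle H(x,z):=\sum c_{ij}x^{i-j}z^j
$$
converges on the rectangle $|x|<r,\ |z|<r^2$, and equals $g$ on its nonempty open subset $|z|<r|x|$. Since $g-H$ is analytic on every line segment, it is zero on the whole rectangle. \qed

\begin{prop}\label{transl.prop}
Let $U\subset\R^n$ be open, $\phi:M\to U$ a proper, real analytic map, $f$ a function on $X:=\phi(M)$, and $g:=f\circ\phi$. The following are equivalent.
\begin{enumerate}
\item $f$ is curve-analytic.
\item $g$ is analytic and, for every $a\in X$, every finite $B\subset\phi^{-1}(a)$ and every $N$, there is an $F\in\OO_a$ such that $F\circ\phi\equiv g \mod \fm_b^N$ for all $b\in B$.
\item $g$ is analytic and formally composite over every $a\in X$.
\end{enumerate}
\end{prop}

Proof. Assume (1). If $\beta$ is an arc in $M$ then $\phi\circ\beta$ is an arc in $X$. So $g$ satisfies (\ref{ca.defn}.1), and is analytic by Proposition~\ref{smooth.prop}. In local coordinates at each $b\in B$, let $\beta_b$ be the curve given by Lemma~\ref{weights.lem}. Apply (\ref{ca.defn}.1) to all the arcs $\phi\circ\beta_b$ together. We get one $F\in\OO_a$ such that $F\circ\phi-g$ vanishes on every $\beta_b$, hence lies in every $\fm_b^N$. This is (2).

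Assume (2) and fix $a$. For $b\in\phi^{-1}(a)$, the solutions of $F\circ\phi\equiv g\mod\fm_b^N$ form an affine subspace $A_{N,b}$ of the finite dimensional space $\OO_a/\fm_a^N$. Any finitely many of these have a common point, so $A_N:=\bigcap_bA_{N,b}$ is nonempty. For each $N$, the images of $A_{N'}\to A_N$ stabilize as $N'$ grows. Hence $\varprojlim A_N$ is nonempty, which is (3). Conversely, (3) implies (2) by truncation.

It remains to derive (1) from (2). Let $\gamma_1,\dots,\gamma_s$ be arcs at $a$; we may assume that they are nonconstant. For each $i$ and each sign, consider the semianalytic set
$$
\bigl\{(t,y): 0<\pm t<\epsilon,\ \gamma_i(t)=\phi(y)\bigr\}\subset\R\times M.
$$
By properness its closure meets $\{0\}\times\phi^{-1}(a)$. The curve selection lemma gives an arc $(\tau,\beta)$ with $\tau(0)=0$, $\pm\tau(t)>0$ for small $t>0$, and $\gamma_i\circ\tau=\phi\circ\beta$. We obtain arcs $\beta_1,\dots,\beta_{2s}$ in $M$.

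The $\phi\circ\beta_j$ are nonconstant, so they make $E:=\bigoplus_{j}\R\{t\}$ into a finite $\OO_a$-module, on which the $\fm_a$-adic and $t$-adic topologies agree. Let $A\subset E$ be the image of $\OO_a$. By (2), the vector $(g\circ\beta_j)_j$ lies in $A+t^NE$ for every $N$. By Krull's intersection theorem it lies in $A$. So there is an $F\in\OO_a$ that agrees with $f$ along every $\phi\circ\beta_j$, hence along both halves of every $\gamma_i$. \qed

\medskip

Fullness can be read off from any decomposition into irreducible pieces.

\begin{lem}\label{pieces.lem}
Assume that the germ of $X$ at $a$ is a finite union of subanalytic germs $X_i$ whose ideals $\fq_i:=I(X_i)$ are prime. Then every minimal prime $\fp$ of $I(X)$ is one of the $\fq_i$. Moreover, $X$ is full at $a$ iff, for each such $\fp$, there is an $i$ with $\fq_i=\fp$ and $\dim_aX_i=\dim\OO_a/\fp$.
\end{lem}

Proof. The first claim holds since $I(X)=\bigcap\fq_i$. If $\fq_i=\fp$ then $X_i\subset V(\fp)$. If $\fq_i\neq\fp$ then $\fq_i\not\subset\fp$ by minimality, so $X_i\cap V(\fp)\subset V(\fp+\fq_i)$ has dimension less than $\dim\OO_a/\fp$. \qed

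\begin{say}[Proof of Step \ref{main.thm}.4]\label{compact.pf}
Let $D$ be a sufficiently small open ball around $a$. By stratification and the local conic structure of subanalytic sets, $X\cap D$ is the disjoint union of $\{a\}$ and finitely many subanalytic, locally closed, analytic submanifolds $S_i$, such that $S_i\cap D'$ is nonempty and connected for every ball $D'\subset D$ around $a$.

By curve selection, there is a compact, subanalytic curve $\Gamma_i\subset S_i\cup\{a\}$ that ends at $a$. Set
$$
H_i:=\bigl\{x\in\bar S_i:\operatorname{dist}(x,\Gamma_i)\leq\operatorname{dist}(x,\bar S_i\setminus S_i)\bigr\}.
$$
This is a compact, subanalytic subset of $S_i\cup\{a\}$, which contains a neighborhood of $\Gamma_i\setminus\{a\}$ in $S_i$. By the identity theorem, an analytic function on $S_i\cap D'$ that vanishes on $H_i$ near $a$ is zero. Thus $H_i$, $S_i$ and $\bar S_i$ have the same ideal, it is prime, and they have the same dimension at $a$. Consider the compact sets
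$$
\textstyle X_0:=\{a\}\cup\bigcup H_i \qtq{and} X_1:=\{a\}\cup\bigcup\bar S_i.
$$
By Lemma~\ref{pieces.lem}, if one of $X_0$, $X$, $X_1$ is full at $a$, then all three are.

Assume Theorem~\ref{main.thm} for compact sets. Let $X$ be full at $a$, and $f$ curve-analytic on $X\cap D$. Then $f=F$ on $X_0$ near $a$, for some $F\in\OO_a$. By Proposition~\ref{smooth.prop}, $f$ is analytic on each $S_i$, so $f=F$ on $X$ near $a$.

If $X$ is not full at $a$, there is a curve-analytic $f$ on a neighborhood of $a$ in $X_1$ that is not analytic at $a$. It is continuous, since its pull-back to a uniformization is. As $X$ is dense in $X_1$ near $a$, the restriction of $f$ to $X$ is not analytic at $a$ either. \qed
\end{say}

\begin{say}[The pieces of a uniformization]\label{fiber.say}
Let $M$ be compact and $X=\phi(M)$. For $b\in\phi^{-1}(a)$, let $\fp_b$ be the kernel of $\phi_b^*:\OO_a\to\OO_b$; it is prime. Let $r_b$ be the generic rank of $\phi$ on the connected component of $M$ that contains $b$.

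For $h\in\OO_a$, the set of points near which $h\circ\phi$ is identically zero is open and closed in the domain of $h\circ\phi$. So $\fp_b$ is constant on each of the finitely many connected components $B_i$ of $\phi^{-1}(a)$. Choose disjoint, compact, subanalytic neighborhoods $K_i\supset B_i$, each inside one component of $M$. Then $X=\bigcup\phi(K_i)$ near $a$. For $b\in B_i$, the germ of $\phi(K_i)$ at $a$ has ideal $\fp_b$ and dimension $r_b$.

By Lemma~\ref{pieces.lem}, every minimal prime $\fp$ of $I(X)$ equals some $\fp_b$, and $X$ is full at $a$ iff $b$ can always be chosen such that $r_b=\dim\OO_a/\fp$.
\end{say}

The deepest result that we use is due to Gabrielov \cite{Gab73}; see also \cite{Izu89, BCR21}. It is usually stated over $\C$. The real version follows by complexifying and taking real parts.

\begin{thm}[Gabrielov]\label{gab.thm}
Let $\hat\phi_b^*:\hat\OO_a\to\hat\OO_b$ be the completion of $\phi_b^*$. If $r_b=\dim\OO_a/\fp_b$, then
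$$
\ker\hat\phi_b^*=\fp_b\hat\OO_a \qtq{and} \OO_b\cap\hat\phi_b^*(\hat\OO_a)=\phi_b^*(\OO_a).
$$
\end{thm}

\begin{say}[Proof of Step \ref{main.thm}.5]\label{full.pf}
Let $G\in\hat\OO_a$ satisfy $\hat\phi_b^*G=g$ for all $b\in\phi^{-1}(a)$. Let $\fp_1,\dots,\fp_m$ be the minimal primes of $I(X)$. By Paragraph~\ref{fiber.say}, Theorem~\ref{gab.thm} applies at some point $b_j$ with $\fp_{b_j}=\fp_j$. It gives $F_j\in\OO_a$ such that
$$
G\equiv F_j\mod\fp_j\hat\OO_a \qtq{for} j=1,\dots,m.
\eqno{(\ref{full.pf}.1)}
$$
Let $Q$ be the cokernel of $\OO_a\to\bigoplus_j\OO_a/\fp_j$. By (\ref{full.pf}.1), the class of $(F_1,\dots,F_m)$ is zero in the completion of $Q$. Since $Q$ is a finite $\OO_a$-module, this class is zero in $Q$. That is, there is an $F\in\OO_a$ such that $G-F\in\fp_j\hat\OO_a$ for every $j$.

Each $\fp_b$ contains some $\fp_j$, so $\phi_b^*F=\hat\phi_b^*G=g$ for every $b\in\phi^{-1}(a)$. Thus $F\circ\phi=g$ near the fiber. \qed
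\end{say}

\begin{say}[Proof of Corollary \ref{main.cor}]\label{cor.pf}
Let $\fp$ be a minimal prime of $I(X)$, and choose $u\notin\fp$ that lies in all the other minimal primes. The germ $X\cap(u\neq 0)$ is nonempty, open in $X$, and contained in $V(\fp)$. If $h$ vanishes on it then $hu\in I(X)$, so $h\in\fp$. Hence the ideal of $X\cap V(\fp)$ is $\fp$. Recall also that a real analytic germ $Y$ has dimension $\dim\OO_a/I(Y)$.

A semianalytic germ lies in an analytic germ of the same dimension \cite[Sec.2]{BM88}. Applying this to $X\cap V(\fp)$ shows that semianalytic sets are full at every point.

If $X$ has pure dimension $k$, then $\dim_a\bigl(X\cap V(\fp)\bigr)=k$ for every $\fp$. So $X$ is full at $a$ iff $\dim\OO_a/I(X)=k$, that is, iff $X$ is Nash at $a$. \qed
\end{say}

\subsection*{Further remarks and examples}{\ }

\begin{exmp}\label{osgood.exmp}
The simplest set that is not full is Osgood's surface
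$$
X:=\bigl\{(t,tw,twe^w): |t|,|w|\leq 1\bigr\}\subset\R^3.
$$
If a power series vanishes on $X$, so do its homogeneous parts. These are then zero, since $e^w$ is transcendental. Thus $I(X)=0$ at the origin, and (\ref{main.thm}.1) fails there.

If we add to $X$ a closed ball whose boundary passes through the origin, then (\ref{main.thm}.1) holds again. So, in mixed dimension, we cannot just test the pure dimensional parts one at a time.
\end{exmp}

\begin{rem}[The number of arcs]\label{branches.rem}
There is no bound on $s$ in (\ref{ca.defn}.1) that works for all $X$. Take $s\geq 3$ lines through the origin of $\R^2$. Let $f=t^{s-2}$ on the first line, where $t$ is a linear coordinate, and $f=0$ on the others. On any $s-1$ of the lines, $f$ is the restriction of a form of degree $s-2$. However, a germ that vanishes on $s-1$ lines has order $\geq s-1$, so $f$ is not analytic.

Single arcs do suffice if $X$ is subanalytic and equal to the closure of its interior $X^\circ$, and every point has arbitrarily small neighborhoods whose intersection with $X^\circ$ is connected. Indeed, let $\phi$ be a uniformization, and choose $b\in\phi^{-1}(a)$ with $r_b=n$. Using only $s=1$, the proof of Proposition~\ref{transl.prop} shows that $f\circ\phi$ is analytic, and that its germ at $b$ lies in $\hat\phi_b^*(\hat\OO_a)$. By Theorem~\ref{gab.thm}, $f$ agrees with some $F\in\OO_a$ on open subsets of $X^\circ$ arbitrarily close to $a$. Since $f$ is continuous on $X$ and analytic on $X^\circ$, we get that $f=F$ near $a$.
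\end{rem}

\begin{rem}[What survives in general]\label{Ck.rem}
Let $X\subset\R^n$ be any closed, subanalytic set and $f$ a curve-analytic function on it. Proposition~\ref{transl.prop} shows that the graph of $f$ is subanalytic.

By \cite[Thms.1.2--1.3]{BMP96}, if a $C^\infty$ function is everywhere formally composite with a proper, real analytic map, then it is a $C^k$ composite for every finite $k$. So $f$ has a $C^k$ extension to $\R^n$ for every $k$. If $X$ is semicoherent, it has a $C^\infty$ extension by \cite{BM98}.
\end{rem}

The next example shows that a $C^\infty$ extension need not exist. Sets of this type were introduced by Paw{\l}ucki \cite{Paw89}; for subanalytic sets on which $C^k$ extendability for all $k$ differs from $C^\infty$ extendability, see \cite{BMP96, Paw98}.

\begin{exmp}\label{paw.exmp}
Set $c_i:=2^{-i}$ and, for $k\geq 1$,
$$
\Phi(u,w):=\sum_{j\geq 1}w^j\prod_{i=1}^j(u-c_i),\qquad
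R_k:=t^k\,\frac{\Phi(u,w)-\Phi(c_k,w)}{u-c_k}.
$$
For complex $|u|<1$ and $|w|<\frac12$ we have $|\Phi|\leq 3$, hence $|R_k|\leq 12|t|^k$. Define
$$
\psi(u,t,w):=\bigl(u,\ t,\ tw,\ t\Phi,\ {\textstyle\sum}R_k\bigr)
\qtq{and} g:={\textstyle\sum}kR_k.
$$
Let $X$ be the image of the cube $[-\frac14,\frac14]^3$ in $\R^5$, with coordinates $u,x_1,\dots,x_4$. Mapping a torus onto the cube gives a uniformization of $X$.

Note that $\Phi(c_k,w)$ is a polynomial of degree $<k$. So
$$
Q_k:=x_1^{k-1}x_3-x_1^k\,\Phi(c_k,x_2/x_1)
$$
is a form of degree $k$, and $Q_k\circ\psi=(u-c_k)R_k$.

We check that $g$ is formally composite over every point of $X$. Where $x_1\neq0$, it is the pull-back of $g(u,x_1,x_2/x_1)$. The remaining points are of the form $(u_0,\mathbf 0)$. If $u_0$ is not one of the $c_k$, use the series $\sum kQ_k/(u-c_k)$. If $u_0=c_m$, use
$$
G_m:=mx_4+\sum_{k\neq m}(k-m)\frac{Q_k}{u-c_k}.
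$$
Thus $g=f\circ\psi$ for a curve-analytic function $f$ on $X$.

Assume that $f$ has a $C^\infty$ extension $F$ near the origin. We claim that $\partial F/\partial x_4$ equals $m$ at $(c_m,\mathbf 0)$ for all large $m$, which is absurd.

Let $\hat F$ be the Taylor series of $F$ at this point. Then $\hat F-G_m$ pulls back to zero at $(c_m,0,0)$. If the claim fails, we can solve $\hat F-G_m=0$ formally for $x_4$. It follows that $R_m$ is a power series in $u-c_m$, $t$, $tw$ and $t\Phi$. Setting $u=c_m$ and comparing the coefficients of $t^m$, we find that $(\partial\Phi/\partial u)(c_m,w)$ is a polynomial. But, for every $j\geq m$, the coefficient of $w^j$ in it is $\prod_{i\leq j,\,i\neq m}(c_m-c_i)\neq 0$.
\end{exmp}

\subsection*{Proof of Step \ref{main.thm}.6}{\ }

We keep the notation of Paragraph~\ref{fiber.say} and put $a=0$. Since $X$ is not full, $I(X)$ has a minimal prime $\fp$ such that
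$$
r_b<d:=\dim\OO_0/\fp \qtq{whenever} \fp_b=\fp.
$$
After a linear coordinate change, we may assume that $x_1,\dots,x_d$ is a system of parameters of $\OO_0/\fp$. Let $M'=M_1\cup\dots\cup M_q$ be the union of those connected components of $M$ on which $\phi$ has generic rank $<d$.

The plan is to find polynomials that are very small on $\phi(M')$, but not on the complex zero set of $\fp$, and to add them up.

\begin{say}[Auxiliary polynomials]\label{aux.say}
Choose points $y_i\in M_i$ where $\phi$ attains its generic rank. Near $y_i$, the map $\phi$ factors through a submersion to a manifold of dimension $\leq d-1$. So asking that $P\circ\phi$ vanish to order $N$ at $y_i$ imposes at most $N^{d-1}$ linear conditions on a polynomial $P$.

For an integer $l>q$ set $k=k(l):=l^d$ and $N:=lk$. Then
$$
k^d=l^{d^2}>q\,l^{d^2-1}=qN^{d-1}.
$$
Hence there is a nonzero $P_l\in\R[x_1,\dots,x_d]$, of degree $<k$ in each variable, such that $P_l\circ\phi$ vanishes to order $\geq lk$ at every $y_i$. Scale it so that the absolute values of its coefficients add up to 1.

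Let $W_i$ be a connected complexification of $M_i$ to which $\phi$ extends as a bounded, holomorphic map, and $W_i'\subset W_i$ a compact neighborhood of $M_i$. Then $|P_l\circ\phi|\leq C^k$ on $W_i$, with $C$ independent of $l$.

There is a $0<\theta<1$ such that, if a holomorphic function on $W_i$ is bounded by 1 and vanishes to order $N$ at $y_i$, then it is bounded by $\theta^N$ on $W_i'$. Indeed, the Schwarz lemma gives such a bound on a small ball around $y_i$, and Hadamard's three circles theorem propagates it along finitely many chains of balls that cover $W_i'$.

Thus $|P_l\circ\phi|\leq(C\theta^l)^k$ on every $W_i'$. Setting $\lambda_l:=\theta^{-lk/2}$, we conclude that
$$
\sup_l\ \sup_{W_i'}\ \lambda_l\,|P_l\circ\phi|<\infty
\qtq{and}
\lim_{l\to\infty}\lambda_l^{1/k(l)}=\infty.
\eqno{(\ref{aux.say}.1)}
$$
\end{say}

\begin{say}[A Banach space of curve-analytic functions]\label{family.say}
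If $b\in\phi^{-1}(0)\setminus M'$ then $r_b\geq d$. So $\fp_b\neq\fp$, hence $\fp_b\not\subset\fp$. There are only finitely many such ideals, so some $h\in\OO_0\setminus\fp$ lies in all of them. By compactness, there is an open $U\ni 0$ on which $h$ is analytic, and such that $h\circ\phi=0$ on $\phi^{-1}(U)\setminus M'$.

For a real sequence $\epsilon=(\epsilon_l)_{l>q}\in\ell^1$ set
$$
f_\epsilon:=\sum_l\epsilon_l\lambda_l\,hP_l \quad\mbox{on } X\cap U,
\qtq{and} g_\epsilon:=f_\epsilon\circ\phi.
$$
Outside $M'$ all terms of $g_\epsilon$ are zero. By (\ref{aux.say}.1), the series converges uniformly on a complex neighborhood of each point of $M'\cap\phi^{-1}(U)$. So $g_\epsilon$ is analytic on $\phi^{-1}(U)$, and each of its Taylor coefficients is a continuous, linear function of $\epsilon$.

For fixed $B$ and $N$, the congruences in (\ref{transl.prop}.2) say that the jets of $g$ along $B$ lie in a certain linear subspace of a finite dimensional space. This holds for the partial sums of $g_\epsilon$, hence for $g_\epsilon$. By Proposition~\ref{transl.prop}, $g_\epsilon$ is formally composite over every point of $X\cap U$.
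\end{say}

\begin{say}[Some $f_\epsilon$ is not analytic]\label{baire.say}
Fix $b\in\phi^{-1}(0)$ with $\fp_b=\fp$. Assume to the contrary that the germ of $g_\epsilon$ at $b$ lies in $\phi_b^*(\OO_0)$ for every $\epsilon$. For $F=\sum F_\alpha x^\alpha$ and an integer $j\geq 1$, write $\|F\|_j:=\sum|F_\alpha|\,j^{-|\alpha|}$, and set
$$
E_j:=\bigl\{\epsilon\in\ell^1:\ g_\epsilon=\phi_b^*F \mbox{ in } \OO_b \mbox{ for some $F$ with } \|F\|_j\leq j\bigr\}.
$$
These sets are convex, symmetric and increasing, and they cover $\ell^1$. They are also closed. Indeed, the ball $\|F\|_j\leq j$ is compact for coefficientwise convergence, and each Taylor coefficient of $\phi_b^*F$ involves only finitely many of the $F_\alpha$.

By Baire's theorem, some $E_j$ contains a closed ball of radius $\eta>0$ around $0$. Applying this to the standard basis vectors, we get convergent series $F_l$ such that
$$
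\|F_l\|_j\leq j \qtq{and} F_l-\eta\lambda_l\,hP_l\in\ker\phi_b^*=\fp
\qtq{for every} l.
\eqno{(\ref{baire.say}.1)}
$$
After increasing $j$, we may assume that $h$ and a finite set of generators of $\fp$ converge on the polydisc $\Delta\subset\C^n$ of radius $1/j$. The common zero set of these generators has a $d$-dimensional, irreducible component $Z\subset\Delta$ through the origin. A holomorphic function on $\Delta$ whose germ at $0$ lies in $\fp$ vanishes on all of $Z$. So (\ref{baire.say}.1) gives that $\eta\lambda_l|hP_l|\leq j$ on $Z$.

Now $h$ is not identically zero on $Z$, since $\dim\OO_0/(\fp,h)<d$. The projection $(x_1,\dots,x_d):Z\to\C^d$ has generic rank $d$, since the origin is an isolated point of its fiber. So $Z$ has a smooth point where $h\neq 0$ and the projection is a local isomorphism. As $P_l$ depends only on $x_1,\dots,x_d$, the polynomials $\lambda_lP_l$ are uniformly bounded on a fixed polydisc in $\C^d$.

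Their degrees are less than $dk$. By Cauchy's inequalities, the absolute values of the coefficients of $\lambda_lP_l$ add up to at most $C_1^k$, with $C_1$ independent of $l$. That is, $\lambda_l\leq C_1^{k(l)}$, which contradicts (\ref{aux.say}.1). This completes Step~\ref{main.thm}.6. \qed
\end{say}

\begin{rem}[The case of a map germ]\label{conv.rem}
It is known that $\OO_b\cap\hat\phi_b^*(\hat\OO_a)\neq\phi_b^*(\OO_a)$ whenever $r_b<\dim\OO_a/\fp_b$; see \cite{EH77, Mil78, BZ79}. Summing polynomials whose pull-backs vanish to high order goes back to Gabrielov's example \cite{Gab71} and to \cite{EH77}, while functional analysis is used for such questions in \cite{BZ79}.

These results give a function near the single point $b$, and it need not descend to $X$. For Step~\ref{main.thm}.6 we need convergence along the whole fiber, and compatibility over all nearby points as well. This is why the vanishing conditions in Paragraph~\ref{aux.say} are imposed on every component of $M'$, and the other components are removed by the factor $h$.
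\end{rem}

\end{document}
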